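\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title[The stable range of topological complexity]{On the stable range of the topological complexity of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sequential topological complexity $\TC_r$ of the unordered configuration spaces of a graph with $m$ essential vertices, $t$ of them trivalent, is known to be maximal for $2m+t$ or more particles. We show that $2m+\lceil t/r\rceil$ particles suffice and that this bound is optimal. We find the exact stable range for a class of graphs containing all trees. For an arbitrary graph, we find it exactly when $r=1$, and to within one particle when $r\geq m+2$, in terms of subgraphs of arboricity greater than three.
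\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a connected graph and $B_k(\Gamma)$ its configuration space of $k$ unordered points. The sequential topological complexity $\TC_r(B_k(\Gamma))$ of \cite{Rudyak} measures how hard it is to steer $k$ identical robots through $r$ prescribed configurations without collisions. Write $m$ for the number of essential vertices of $\Gamma$ and $t$ for the number of trivalent vertices. For dimension reasons, we always have $\TC_r(B_k(\Gamma))\leq rm$.

For ordered configurations, Farber conjectured \cite{Farber} and Knudsen proved \cite{KnudsenPure} that the corresponding bound is attained once $k\geq 2m\geq4$. For unordered configurations, Knudsen showed that it is attained for $k\geq 2m+t$ if every trivalent vertex is separating \cite{Knudsen}, and Jankiewicz--Schreve removed this hypothesis \cite{JS}. Thus there is a least integer $k_r(\Gamma)$ such that
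\[\TC_r(B_k(\Gamma))=rm\qquad\text{for all }k\geq k_r(\Gamma),\]
and the best general estimate to date is $k_r(\Gamma)\leq 2m+t$. Knudsen asks how this \emph{stable range} depends on the topology of $\Gamma$.

Our first result gives the optimal estimate in terms of $m$, $t$, and $r$.

\begin{theorem}\label{thm:uniform}
Let $\Gamma$ be a connected graph with $m\geq2$, and fix $r\geq2$. Then
\[k_r(\Gamma)\leq 2m+\left\lceil \frac{t}{r}\right\rceil.\]
For every $r\geq 2$, $m\geq2$, and $0\leq t<m$, there is a tree for which equality holds.
\end{theorem}

This theorem follows from a finer one, which takes the positions of the trivalent vertices into account. A \emph{divisor} of degree $g$ is a multiset of $g$ points of $\Gamma$. Several divisors \emph{agree at} a vertex $v$ if none of them contains $v$ and each component of $\Gamma\setminus v$ contains equally many points from each. For a set $U$ of trivalent vertices, let $\kappa_r(\Gamma,U)$ be the least $g$ for which there are $r$ divisors of degree $g$ agreeing at no vertex of $U$.

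Given a set $S$ of essential vertices, write $e(S)$ for the number of edges with both ends in $S$. Here and below, bivalent vertices are erased before edges are counted. We call $(\Gamma,U)$ \emph{admissible} if $\Gamma$ has no self-loops and the following two conditions hold.
\begin{itemize}
\item[(A1)] The simple bipartite graph joining each vertex of $U$ to the components of $\Gamma\setminus U$ that touch it is a forest.
\item[(A2)] We have $e(S)+|S\cap U|\leq 3|S|-3$ whenever $S\not\subseteq U$.
\end{itemize}

\begin{theorem}\label{thm:exact}
Let $\Gamma$ be a connected graph with $m\geq2$, fix $r\geq2$, and let $V_3$ be the set of trivalent vertices.
\begin{enumerate}
\item We have $k_r(\Gamma)\leq 2m+\kappa_r(\Gamma,V_3)$.
\item If $(\Gamma,U)$ is admissible, then $\TC_r(B_k(\Gamma))<rm$ for all $k<2m+\kappa_r(\Gamma,U)$.
\end{enumerate}
In particular, if $(\Gamma,V_3)$ is admissible, as it is for every tree, then $\TC_r(B_k(\Gamma))=rm$ if and only if $k\geq 2m+\kappa_r(\Gamma,V_3)$.
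\end{theorem}

Graphs with many edges can stabilize before $2m$. Call a nonempty set $S$ of essential vertices \emph{dense} if $e(S)\geq 3|S|-2$; for example, a vertex carrying a self-loop is dense. Let $\nu$ be the largest number of pairwise disjoint dense sets. By a theorem of Nash-Williams \cite{NW}, this is the largest number of disjoint subgraphs none of which is a union of three forests.

\begin{theorem}\label{thm:dense}
Let $\Gamma$ be any connected graph with $m\geq2$.
\begin{enumerate}
\item The group $\pi_1(B_k(\Gamma))$ has cohomological dimension $m$ if and only if $k\geq 2m-\nu$. Hence $k_1(\Gamma)=2m-\nu$, and $k_r(\Gamma)\geq 2m-\nu$ for all $r$.
\item If $r\geq m+2$, then $k_r(\Gamma)\leq 2m-\nu+1$. If, moreover, $\Gamma$ has no trivalent vertices and no self-loops, then $k_r(\Gamma)=2m-\nu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
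\item Let $\Gamma$ be a connected simple planar graph without bivalent vertices, with $m\geq2$, and fix $r\geq2$. Then $\TC_r(B_{2m}(\Gamma))=rm$ if and only if $t=0$. If $0<t\leq r$, then $k_r(\Gamma)=2m+1$.
\item For the complete graph on $n\geq5$ vertices, $k_r=2n-\lfloor n/7\rfloor$ when $r=1$ and when $r\geq n+2$.
\end{enumerate}
\end{corollary}

\subsection{Relation to other work}
Theorem \ref{thm:exact}(1) is proved by Knudsen's method of tori and detection maps \cite{Knudsen}, which rests on \cite{GLO,FO}. What we add is that all $r$ tori may differ, so that they can share the cost of the trivalent vertices. For trees, sufficient conditions for maximality that depend on the positions of the trivalent vertices were given by Scheirer \cite{Scheirer} for $r=2$ and by Hoekstra-Mendoza \cite{HM} for all $r$. Our contribution for trees is the converse. Trees with non-maximal values were exhibited in \cite{LRM}.

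Most of our work goes into Theorems \ref{thm:exact}(2) and \ref{thm:dense}. The former lowers a dimension bound by dividing by torus actions, an idea present in \cite{CP,Grant}. The passage from small stabilizers to maximal complexity in the latter is in the spirit of \cite{FM,Dranishnikov}. The top homology of graphs of valence at most three, with constant coefficients, was computed in \cite{ADK}. Our determinantal cycles generalize the class carried by the theta graph with four edges \cite{AK}; a different generalization, to complete bipartite graphs, is studied in \cite{An}. Two devices come from rigidity theory: the determinants resemble those of \cite{WW}, and the induction in Section \ref{sec:parked} is a Henneberg reduction.

\subsection{Future directions}
We do not obtain a formula for $k_r(\Gamma)$ valid for all $r$ and all $\Gamma$. The following problems remain.
\begin{itemize}
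\item {\bf Small $r$.} For $2\leq r\leq m+1$ and $(\Gamma,V_3)$ not admissible, we have in general only bounds. Does $k_2(\Gamma)=2m-\nu$ hold in the absence of trivalent vertices and self-loops?
\item {\bf Large $r$.} Both values allowed by Theorem \ref{thm:dense} occur. Which graphs take which?
\item {\bf Cubic graphs.} What is the optimal form of Theorem \ref{thm:uniform} when $t=m$?
\end{itemize}

\subsection{Conventions and notation}
Graphs are finite and may have self-loops and parallel edges. They have no isolated vertices, bivalent vertices, or circle components. A vertex is essential if its valence is at least three. We write $V$ for the set of essential vertices, $H(v)$ for the set of half-edges at $v$, and $\bar h$ for the edge containing the half-edge $h$. For $W\subseteq V$, we regard $\Gamma\setminus W$ as a graph by capping each loose end with a univalent vertex.

Topological complexity is reduced, and $\TC_1=\mathrm{cat}$. For a finite CW pair, $\hd(Y,A)\leq n$ means that $H_i(Y,A;M)=0$ for all $i>n$ and all local systems $M$ on $Y$. Dualizing into $\Q/\Z$ shows that cohomology then vanishes in the same range. By the Serre spectral sequence, $\hd$ is subadditive under products of pairs.

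\section{Cubical models and local loops}

We work throughout in \'Swi\k{a}tkowski's cube complex $K_k(\Gamma)$. Attach a variable $x_e$ to each edge, and put $x_h=x_{\bar h}$. A cell consists of a \emph{state} at each $v\in V$ together with a monomial, which records the \emph{resting} particles. The states at $v$ are $\varnothing$, of weight $0$, and $v$ and the half-edges $h\in H(v)$, of weight $1$. The weights of the states and the degree of the monomial must sum to $k$.

Such a cell is a cube with one coordinate for each vertex whose state is a half-edge $h$. At one end of this coordinate, the state becomes $v$. At the other, it becomes $\varnothing$ and the monomial is multiplied by $x_h$. In particular, $K_k(\Gamma)$ has dimension at most $m$.

\begin{theorem}[\cite{Swiatkowski}]\label{thm:model}
The cube complex $K_k(\Gamma)$ is nonpositively curved and homotopy equivalent to $B_k(\Gamma)$. It is connected if $\Gamma$ is.
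\end{theorem}

Suppose given maps $Y_j\to K_{k_j}(\Gamma)$ from connected complexes, such that each vertex is nonempty somewhere on at most one $Y_j$. Superimposing states and multiplying monomials defines a \emph{product map} $\prod_j Y_j\to K_{\sum k_j}(\Gamma)$. A factor may be a point, which merely contributes resting particles.

Most factors will be loops in which only one vertex $v$ is ever nonempty. We describe such a loop by listing the half-edges along which particles alternately arrive at $v$ and leave it.

\begin{definition}
Let $h_1,h_2,h_3\in H(v)$ be distinct, and write $x_i=x_{h_i}$. A \emph{local loop} at $v$ is one of the following.
\begin{enumerate}
\item The \emph{bigon} $h_1h_2$, of weight $1$ and based at $x_1$, when $\bar h_1=\bar h_2$.
\item The \emph{hexagon} $(h_1h_2h_3)^2$, of weight $2$ and based at $x_1x_3$.
\item The \emph{decagon} $(h_1h_2h_1h_2h_3)^2$, of weight $3$ and based at $x_1^2x_3$.
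\end{enumerate}
\end{definition}

The corresponding cellular cycles are nonzero. They are $h_2-h_1$, the cycle $z=(x_2-x_3)h_1+(x_3-x_1)h_2+(x_1-x_2)h_3$, and $(x_1+x_2)z$, respectively.

As in \cite{Knudsen}, we detect these loops by a map $q_v:K_k(\Gamma)\to\Lambda_k(v)$ to a graph. This map remembers only the state of $v$ and the number of other particles in each component of $\Gamma\setminus v$. Each edge of $\Lambda_k(v)$ is labeled by a half-edge at $v$. If a product map has a local loop $\lambda$ at $v$ as a factor, then the particles of the other factors never change components. Hence its composite with $q_v$ is the projection onto that factor followed by a loop $\bar\lambda$ in $\Lambda_k(v)$.

\begin{lemma}\label{lem:detection}
The loop $\bar\lambda$ is essential. Given a second such loop $\bar\lambda'$, no nonzero power of $\bar\lambda$ is freely homotopic to a power of $\bar\lambda'$ in either of the following cases.
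\begin{enumerate}
\item The loops $\lambda$ and $\lambda'$ are of different types, or are hexagons on different triples of half-edges.
\item They are the same hexagon, but the other $k-2$ particles are distributed differently among the components of $\Gamma\setminus v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consecutive labels differ, so $\bar\lambda$ and $\bar\lambda'$ are cyclically reduced, hence essential. Freely homotopic powers would therefore coincide up to rotation. In the first case, the labels occur with different frequencies. In the second, let $c$ be the distribution of the other particles and $[h]$ the component containing $h$. The average distribution over the vertices of $\bar\lambda$ at which $v$ is occupied is $c+\frac13([h_1]+[h_2]+[h_3])$. This average determines $c$ and is unchanged by taking powers.
\end{proof}

\section{Motion planning in aspherical spaces}

Let $X$ be a finite connected aspherical complex with fundamental group $G$, and fix $r\geq2$. Let $P\to X^r$ be the covering whose fiber over $(p_1,\dots,p_r)$ is the set of tuples of homotopy classes of paths from $p_1$ to $p_2,\dots,p_r$. As a $G^r$-set, this fiber is $G^r/\Delta$, where $\Delta$ is the diagonal subgroup. An element of $G^r$ has a fixed point on it exactly when its coordinates are all conjugate.

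\begin{theorem}[{\cite{Schwarz,FO}}]\label{thm:FO}
\begin{enumerate}
\item We have $\TC_r(X)\leq n$ if and only if the fiberwise join of $n+1$ copies of $P$ has a section. Equivalently, there is a $G^r$-map from $EG^r$ to the join of $n+1$ copies of $G^r/\Delta$.
\item If the subgroup $A\leq G^r$ contains no nontrivial element whose coordinates are all conjugate, then $\TC_r(X)\geq\cd(A)$.
\end{enumerate}
\end{theorem}

We also use the standard facts that $\mathrm{cat}(X)=\cd(G)=\hd(X,\varnothing)$ (see \cite{EG}) and that $\TC_r(X)\leq r\,\mathrm{cat}(X)$.

\section{Toric families}

In this section, we turn $r$ divisors into $r$ tori.

\begin{proposition}\label{prop:toric}
If $\Gamma$ is connected, $r\geq2$, and $k\geq 2m+\kappa_r(\Gamma,V_3)$, then $\TC_r(B_k(\Gamma))=rm$.
\end{proposition}
\begin{proof}
Choose divisors $a_1,\dots,a_r$ agreeing at no trivalent vertex. After adding the same points to each, we may assume that their degree is $k-2m$. For each $v\in V$ and each $i$, choose a local loop $\lambda_{v,i}$ as follows.
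\begin{itemize}
\item If $v$ has valence at least four, use a hexagon on one triple for $i=1$ and a hexagon on another triple for $i>1$.
\item If $v$ is trivalent and belongs to some divisor, select one such divisor $a_i$ and let $\lambda_{v,i}$ be a decagon. Its third particle accounts for one point of $a_i$ at $v$.
\item In all remaining cases, use the hexagon at $v$.
\end{itemize}
Turn every other point of $a_i$ into a resting particle on an edge whose closure contains it. We obtain product maps $\varphi_i:(S^1)^V\to K_k(\Gamma)$.

For every $v$, Lemma \ref{lem:detection} applies to some two of the loops $\bar\lambda_{v,i}$. This is clear unless $v$ is trivalent and belongs to no divisor. In that case, a component $C$ of $\Gamma\setminus v$ receives two particles for each of its essential vertices and one for each point of $a_i$ in $C$, so case (2) of the lemma applies.

Now suppose that $n_1,\dots,n_r\in\Z^V$ are such that the elements $(\varphi_i)_*(n_i)$ are all conjugate. Applying $q_v$, we find that the loops $\bar\lambda_{v,i}^{\,n_i(v)}$ are all freely homotopic. If one exponent were nonzero, then all would be, contrary to the lemma. Hence every $n_i$ vanishes. It follows that $\prod_i(\varphi_i)_*$ embeds $\Z^{rm}$ as a subgroup to which Theorem \ref{thm:FO}(2) applies.
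\end{proof}

\section{Top homology}

In this section, we determine when $K_k(\Gamma)$ has homology in degree $m$. The graph may be disconnected.

A minimal dense set is either a vertex with a self-loop or a set $S$ of at least two vertices. In the second case, choose a subgraph $\Theta_S$ with vertex set $S$ and exactly $3|S|-2$ edges. Every nonempty proper subset $S'\subset S$ spans at most $3|S'|-3$ edges. Hence $\Theta_S$ is connected, has no self-loops, and has all valences at least four.

We identify top-dimensional chains with polynomials in the edge variables and half-edges that are linear in $H(v)$ for each $v$. Such a chain is a cycle if and only if, for each $v$, it is killed by each of the two substitutions $h\mapsto 1$ and $h\mapsto x_h$ for $h\in H(v)$.

\begin{lemma}\label{lem:determinant}
The complex $K_{2|S|-1}(\Theta_S)$ carries a nonzero integral cycle of degree $|S|$.
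\end{lemma}
\begin{proof}
Orient the edges, and put $\epsilon(h)=\pm1$ according as $h$ is a head or a tail. Let $\mathbf b_e$ be the standard basis of a free module indexed by the edges of $\Theta_S$. For $v\in S$, summing over the half-edges of $\Theta_S$ at $v$, set
\[\eta_v=\sum\epsilon(h)\,h\,\mathbf b_{\bar h},\qquad \beta_v=\sum\epsilon(h)\,\mathbf b_{\bar h},\qquad \xi_v=\sum\epsilon(h)\,x_h\,\mathbf b_{\bar h}.\]
Note that $\sum_v\beta_v=\sum_v\xi_v=0$. Fix $v_0\in S$, and let $z$ be the determinant of the square matrix whose $3|S|-2$ columns are the $\eta_v$ for all $v$ and the $\beta_v$ and $\xi_v$ for $v\neq v_0$. Then $z$ is a top chain of weight $2|S|-1$. The two substitutions at $v$ turn $\eta_v$ into $\beta_v$ and $\xi_v$, which lie in the span of the other columns. So $z$ is a cycle.

By \cite{NW}, a graph is a union of three forests if every nonempty vertex set $S'$ spans at most $3|S'|-3$ edges. Thus, after deleting one edge $e_0$, the graph $\Theta_S$ is a disjoint union of three spanning trees $\tau_1,\tau_2,\tau_3$. Since $\tau_3\cup e_0$ is connected and has a single cycle, there are half-edges $h_v\in H(v)$ such that the $\bar h_v$ enumerate its edges. The coefficient of $\prod_vh_v\prod_{e\in\tau_1}x_e$ in $z$ is, up to sign, the product of the determinants of the reduced incidence matrices of $\tau_1$ and $\tau_2$. It is therefore $\pm1$.
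\end{proof}

\begin{corollary}\label{cor:nonvanishing}
Consider a product map $Y\to K_k(\Gamma)$ whose factors are complexes $K_{2|S|-1}(\Theta_S)$ for disjoint sets $S$, a local loop at each remaining essential vertex, and resting particles. Then $H_m(Y;\Q)\to H_m(K_k(\Gamma);\Q)$ is nonzero. In particular, the target is nonzero for $k\geq 2m-\nu$.
\end{corollary}
\begin{proof}
The product of the cycles of the factors maps to a product of nonzero polynomials, and there are no boundaries in degree $m$. For the last claim, choose $\nu$ disjoint minimal dense sets. Use Lemma \ref{lem:determinant} or a bigon on each of them, and use hexagons elsewhere.
\end{proof}

The converse is combinatorial. Let $Z$ be any set of vertices of a graph. A \emph{position} for $Z$ consists of a half-edge $h_v\in H(v)$ for each $v\in Z$ and a multiset of edges, the resting particles. There are two kinds of \emph{move} at $v$, each of which replaces $h_v$ by a different half-edge $h'\in H(v)$. A \emph{turn} does nothing else. A \emph{swap} also transfers a resting particle from $\bar h'$ to $\bar h_v$. A nonempty set of positions is \emph{closed} if, from each member and at each $v\in Z$, some turn and some swap lead to members.

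\begin{lemma}\label{lem:game}
If $Z$ has a closed set of positions with $g$ resting particles, then $Z$ contains at least $|Z|-g$ disjoint dense sets.
\end{lemma}
\begin{proof}
We induct on $|Z|$, and we may assume that $g<|Z|$. All moves below are taken within the closed set.

Call a set $S$ of vertices \emph{deficient} for a multiset of edges if fewer than $|S|$ of these edges meet $S$. If $S$ is minimal with this property, then the edges meeting $S$ form a tree with vertex set $S$. Indeed, regard an edge with only one end in $S$ as a loop. The resulting graph on $S$ has fewer edges than vertices, so some component is a tree, and this component is itself deficient.

Choose $S\subseteq Z$ of least cardinality among the sets deficient for the resting particles of some position, and fix such a position $p$. Moves at vertices of $Z\setminus S$ never disturb the $|S|-1$ resting particles meeting $S$. The positions reachable from $p$ by such moves therefore yield a closed set for $Z\setminus S$ with $g-|S|+1$ resting particles. By induction, $Z\setminus S$ contains at least $|Z|-g-1$ disjoint dense sets. It remains to find a dense subset of $S$. Suppose that there is none; in particular, there are no self-loops at $S$.

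Let $\mathcal P$ be the set of positions reachable from $p$ by moves at vertices of $S$. These moves preserve the number of resting particles meeting $S$. By minimality, in every position of $\mathcal P$, those particles form a tree with vertex set $S$. This has three consequences for $v\in S$.
\begin{itemize}
\item The edge $\bar h_v$ has both ends in $S$, since it joins the tree after a swap at $v$.
\item It is not in the tree, since that swap would otherwise double it.
\item It differs from $\bar h_w$ for every other $w\in S$, since $\bar h_w$ would otherwise be in the tree after that swap.
\end{itemize}
Call the remaining edges with both ends in $S$ \emph{holes}. There are $e(S)-(2|S|-1)\leq|S|-2$ of them. A swap preserves the set of holes, and a turn at $v$ exchanges $\bar h_v$ with a hole at $v$.

Now choose $S'\subseteq S$ of least cardinality among the sets deficient for the holes of some position of $\mathcal P$. Consider the positions reachable from this one by moves at vertices of $S'$. As before, in each of them, the holes meeting $S'$ form a tree with vertex set $S'$. In particular, $S'\neq S$. For $v\in S'$, the edge $\bar h_v$ becomes a hole after a turn, so it has both ends in $S'$. Applying this remark before and after a swap, we see that swaps at $S'$ involve only resting particles with both ends in $S'$. These particles form a forest, so there are fewer than $|S'|$ of them. Discarding all others gives a closed set for $S'$, and by induction $S'$ contains a dense set. This is a contradiction.
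\end{proof}

\begin{proposition}\label{prop:vanishing}
If $k<2m-\nu$, then $H_m(K_k(\Gamma);M)=0$ for every local system $M$.
\end{proposition}
\begin{proof}
An $m$-cube is a position for $V$ with $k-m$ resting particles, and its $2m$ facets are distinct. Each facet of a cube in the support of a nonzero $m$-cycle must lie in a second cube of the support. For the facet on which $v$ is occupied, the second cube is obtained by a turn at $v$. For the opposite facet, it is obtained by a swap. The support is therefore closed, and Lemma \ref{lem:game} gives $\nu\geq m-(k-m)$.
\end{proof}

\section{Configurations with parked pairs}\label{sec:parked}

To construct motion planners, we need a model in which the hexagons at a trivalent vertex are pulled apart from one another.

\begin{construction}
Let $U$ be a set of trivalent vertices without self-loops. At each $v\in U$, number the edges $1,2,3$, and modify $K_k(\Gamma)$ in two steps.

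First, collapse the coordinate belonging to the first half-edge, as in the reduced complex of \cite{ADK}. The states at $v$ are now $\varnothing$ and two intervals $y_2,y_3$ of weight $1$, where $y_j$ runs from $x_1$ to $x_j$. The hexagon becomes a square with sides $x_1y_2$, $x_2y_3$, $x_3y_2$, and $x_1y_3$.

Second, attach a cylinder to this square. This adds four states of weight $2$: a point $o$, a loop $\alpha$ at $o$, an interval $s$ from $o$ to $x_1^2$, and a $2$-cell $D$ completing the cylinder from $\alpha$ to the square.

Call the result $X_k(\Gamma,U)$. A vertex is \emph{parked} if its state is $o$ or $\alpha$, and $\partial$ denotes the subcomplex on which some vertex is parked.
\end{construction}

The first step collapses a mapping cylinder and the second attaches one, so $X_k(\Gamma,U)\simeq B_k(\Gamma)$. The construction is symmetric in edges $2$ and $3$.

We write $C_k(\Gamma)$ for the cellular chains of $(X_k(\Gamma,U),\partial)$ with coefficients in an arbitrary local system. For a set $J$ of edges, $C_k(\Gamma)/J$ is the quotient by the cells whose monomial involves an edge of $J$. Condition (A1) implies that every edge between two vertices of $U$ is a bridge, so $U$ spans a forest.

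\begin{lemma}\label{lem:dimension}
Suppose that $U$ spans a forest. Let $J$ be a set of edges, each having a univalent end, such that each tree of the forest meets at most one of them. Then $C_k(\Gamma)/J$ has no homology above degree $m$.
\end{lemma}
\begin{proof}
Root each tree at an edge that meets it but does not belong to it, using an edge of $J$ if possible. Each $v\in U$ then has one incoming edge, pointing toward the root, and two outgoing edges. Choose numbers $w_e\geq0$ that increase away from the roots.

The sides of the square at $v$ form two pairs, $\{x_1y_2,x_3y_2\}$ and $\{x_1y_3,x_2y_3\}$. Choose a pair in which the variable of the incoming edge appears, and write the other side of this pair as $x_{p(v)}y(v)$. The edges $p(v)$ are outgoing, so they are distinct and do not lie in $J$.

Fix $R>2\max w_e$. Give height $0$ to zero-dimensional states, $2R$ to the states $y(v)$, $R$ to all other one-dimensional states, and $2R+w_{p(v)}$ to the state $D$ at $v$. The height of a cell is the sum of the heights of its states and of the numbers $w_e$ of its resting particles. Every term of the differential strictly lowers height, except for the terms $D\mapsto x_{p(v)}y(v)$, which preserve it. In the associated graded complex, only these terms survive.

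Since the $p(v)$ are distinct, the replacements of $D$ by $x_{p(v)}y(v)$ at different vertices are independent. The graded complex is thus a direct sum of total complexes of cubes of isomorphisms. Cubes of positive dimension are acyclic. The remaining cells involve no state $D$, so they have dimension at most $m$.
\end{proof}

For $v\in U$, let $\Gamma'$ be obtained from $\Gamma\setminus v$ by joining the loose ends of edges $1$ and $2$ to form a single edge.

\begin{lemma}\label{lem:splitting}
If $(\Gamma,U)$ is admissible, then so is $(\Gamma\setminus v,U\setminus v)$. After interchanging edges $2$ and $3$ if necessary, so is $(\Gamma',U\setminus v)$.
\end{lemma}
\begin{proof}
The first claim is immediate. Condition (A1) holds for $\Gamma'$, since deleting a node of a forest and identifying two of its neighbors leaves a forest.

Suppose that the three edges at $v$ do not all lie in one component of $\Gamma\setminus v$. We may then assume that edges $1$ and $2$ lie in different components, so the new edge is a bridge. A set $S\not\subseteq U$ containing both of its ends splits into parts $S_1\not\subseteq U$ and $S_2$ joined only by this bridge. The left side of (A2) is at most $3|S_1|-3$ for $S_1$. It is at most $3|S_2|-2$ for $S_2$, even if $S_2\subseteq U$, because $U$ spans a forest. Hence (A2) holds for $S$.

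Otherwise, no edge at $v$ is a bridge, so the neighbors $u_1,u_2,u_3$ of $v$ are essential and lie outside $U$. Call a set $S\subseteq V\setminus v$ with $S\not\subseteq U$ \emph{tight} if equality holds in (A2). Two tight sets containing $u_1$ have tight union, because $e$ is supermodular and (A2) applies to their intersection. No tight set contains all three $u_i$, since adjoining $v$ would raise the left side of (A2) by four and the right side by three. We may therefore assume that no tight set contains both $u_1$ and $u_2$. Then $u_1\neq u_2$, since $\{u_1\}$ is tight, and adding the edge $u_1u_2$ preserves (A2).
\end{proof}

\begin{proposition}\label{prop:relative}
Let $(\Gamma,U)$ be admissible, with $\Gamma$ not necessarily connected. Then $\hd(X_k(\Gamma,U),\partial)\leq m$, and the inequality is strict if $k<2m+|U|$.
\end{proposition}
\begin{proof}
The first claim is Lemma \ref{lem:dimension} with $J=\varnothing$. For the second, we induct on $|U|$. If $U=\varnothing$, then $\nu=0$ by (A2), and Proposition \ref{prop:vanishing} applies.

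Otherwise, choose $v\in U$ and $\Gamma'$ as in Lemma \ref{lem:splitting}. Write $\langle x_1^2y_2\rangle$ for the span of the cells with state $y_2$ at $v$ and monomial divisible by $x_1^2$, and similarly in other cases. Consider the subcomplexes
\[F_1=\langle x_1^2\varnothing\rangle+\langle s\rangle,\qquad F_2=F_1+\langle x_1^2y_2\rangle,\qquad F_3=F_2+\langle x_1^2y_3\rangle+\langle x_1^2D\rangle\]
of $C_k(\Gamma)$. We show that none of the four subquotients has homology in degree $m$.

The complex $F_1$ is the cone of an isomorphism, hence acyclic. The quotient $F_2/F_1$ is $C_{k-3}(\Gamma\setminus v)$, shifted up by one degree.

In $F_3/F_2$, the cell $D$ retains only its two opposite sides $x_1y_3$ and $x_2y_3$. So this quotient is the shift by one of the relative chain complex of the space of weight $k-3$ in which $v$ has only the states $\varnothing$ and $y_2$. The coefficients are pulled back along multiplication by $x_1^2x_3$. Collapsing $y_2$ maps this pair onto $(X_{k-3}(\Gamma',U\setminus v),\partial)$. Over each open cell, this map is a projection whose fiber is an arc or a point, so it is a homotopy equivalence of pairs. Since $k-3<2(m-1)+(|U|-1)$, the inductive hypothesis disposes of both $F_2/F_1$ and $F_3/F_2$.

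Finally, $C_k(\Gamma)/F_3$ is spanned by the cells with state $\varnothing$, $y_2$, $y_3$, or $D$ in which $x_1$ has exponent $0$ or $1$. Filter by this exponent. In each of the two graded pieces, the differential at $v$ is given, up to signs and transport of coefficients, by
\[y_2\mapsto x_2\varnothing,\qquad y_3\mapsto x_3\varnothing,\qquad D\mapsto x_2y_3-x_3y_2.\]
Divide successively by the acyclic subcomplexes
\[\langle y_2\rangle+\langle x_2\varnothing\rangle,\qquad \langle D\rangle+\langle x_2y_3\rangle,\qquad \langle y_3\rangle+\langle x_3\varnothing\rangle.\]
What remains is $C_j(\Gamma\setminus v)/J$, where $j\in\{k,k-1\}$ and $J$ consists of the three edges at $v$. Since $U$ spans a forest, each tree spanned by $U\setminus v$ meets at most one edge of $J$. By Lemma \ref{lem:dimension}, this complex has no homology above degree $m-1$.
\end{proof}

\begin{proposition}\label{prop:planner}
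Let $\Gamma$ be connected with $m\geq2$, let $(\Gamma,U)$ be admissible, and fix $r\geq2$. If $k<2m+\kappa_r(\Gamma,U)$, then $\TC_r(B_k(\Gamma))<rm$.
\end{proposition}
\begin{proof}
Put $X=X_k(\Gamma,U)$. For $W\subseteq U$, the subcomplex on which every vertex of $W$ is parked is
\[X^W=(S^1)^W\times X_{k-2|W|}(\Gamma\setminus W,U\setminus W),\]
and the torus $(S^1)^W$ acts on it by rotation. A \emph{stratum} is a component $Y$ of some $X^W$, and $\partial Y$ is the part of $Y$ on which a further vertex is parked. A stratum is determined by $W$ and by the number $k_C$ of particles in each component $C$ of $\Gamma\setminus W$. Set
\[d(Y)=|W|+\sum_C\hd\bigl(X_{k_C}(C,U\cap C),\partial\bigr).\]
By Proposition \ref{prop:relative}, we have $d(Y)\leq m$, with equality only if $k_C\geq 2|V\cap C|+|U\cap C|$ for every $C$. In the case of equality, we may choose a divisor $a(Y)$ that contains $U\setminus W$, avoids $W$, and has $k_C-2|V\cap C|$ points in each $C$. Its degree is $k-2m$.

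Consider a product of strata $\mathbf Y=Y_1\times\dots\times Y_r$, with its product boundary $\partial\mathbf Y$. Let $W^*$ be the set of $v\in U$ such that all the $Y_i$ lie in one component of $X^{\{v\}}$. We make two observations.

First, $\sum_id(Y_i)-|W^*|<rm$. This is clear unless every $d(Y_i)$ equals $m$. In that case, the divisors $a(Y_i)$ have degree less than $\kappa_r(\Gamma,U)$, so they agree at some $v\in U$. Then $v$ is parked on every $Y_i$, and the other particles are distributed in the same way among the components of $\Gamma\setminus v$. Hence $v\in W^*$.

Second, all the $Y_i$ lie in one component of $X^{W^*}$. Indeed, let $C$ be a component of $\Gamma\setminus W^*$. For each $v\in W^*$ touching $C$, form the union of $v$ and the components of $\Gamma\setminus v$ not containing $C$. By (A1), these sets partition the complement of $C$. Each of them contains a number of particles independent of $i$, so $C$ does too.

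Let the torus $T=(S^1)^{W^*}$ act diagonally on $\mathbf Y$, so that $\mathbf Y\cong T\times\mathbf Y/T$. By the first observation, $\hd(\mathbf Y/T,\partial\mathbf Y/T)\leq n:=rm-1$. The points of $P|_{\mathbf Y}$ fixed by the holonomy of the $T$-orbits form a subcovering, pulled back from a covering $P_{\mathbf Y}$ of $\mathbf Y/T$. This covering is nonempty. Indeed, the second observation provides paths inside $X^{W^*}$, and $T$ carries such paths along with their endpoints.

We now build a section of the fiberwise join of $n+1$ copies of $P$ that is parallel along the $T$-orbits of every $\mathbf Y$. We proceed by induction over the products of strata, ordered by inclusion. The boundary $\partial\mathbf Y$ is a union of smaller such products, whose tori contain $T$. The section already defined there is thus parallel along $T$-orbits. It therefore descends to a section, over $\partial\mathbf Y/T$, of the fiberwise join of $n+1$ copies of $P_{\mathbf Y}$. The fiber of this join is $(n-1)$-connected, and $n\geq3$. The obstructions to extending over $\mathbf Y/T$ lie in relative cohomology groups of degree greater than $n$, which vanish. This completes the induction, and Theorem \ref{thm:FO}(1) gives $\TC_r(X)\leq n$.
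\end{proof}

\section{Actions on trees}

The cycles of Lemma \ref{lem:determinant} need not be tori, so we require a substitute for the argument of Proposition \ref{prop:toric}. We use standard facts about hyperplanes in CAT(0) cube complexes \cite{Sageev} and about actions on trees \cite{CM}.

Let $\Gamma$ be connected, let $\widetilde K$ be the universal cover of $K_k(\Gamma)$, and let $G$ be its deck group. Each hyperplane of $\widetilde K$ belongs to a vertex $v\in V$. Those belonging to $v$ are disjoint, hence dual to a $G$-tree $T_v$. We orient the edges of $T_v$ from the side on which $v$ is occupied; these orientations are $G$-invariant.

Combinatorial distance counts separating hyperplanes, so $\widetilde K$ embeds isometrically in $\mathcal T=\prod_vT_v$. An element that is elliptic on every $T_v$ therefore has bounded orbits, and so it is trivial. In particular, $G$ acts freely on the contractible $m$-dimensional complex $\mathcal T$.

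\begin{lemma}\label{lem:line}
Let $\Gamma=\Theta_S$ and $k=2|S|-1$. The stabilizer in $G$ of any line in $T_v$ has rational cohomological dimension less than $|S|$.
\end{lemma}
\begin{proof}
It suffices to show that the pointwise stabilizer $G_0$ satisfies $\cd_\Q(G_0)\leq|S|-2$. The line passes through a vertex of $T_v$ at which $v$ is empty. This vertex corresponds to the universal cover $\widetilde K'$ of a component of $K_k(\Theta_S\setminus v)$. The two adjacent edges of the line determine convex subcomplexes $C,C'\subseteq\widetilde K'$, both preserved by $G_0$. They are components of the preimages of the subcomplexes on which the monomial is divisible by $x_h$ and by $x_{h'}$, respectively, for some $h,h'\in H(v)$.

If $C\cap C'=\varnothing$, then $G_0$ permutes the finite, nonempty set of hyperplanes of $\widetilde K'$ separating them. A subgroup of finite index then acts freely on a hyperplane, which is contractible of dimension at most $|S|-2$.

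Otherwise $h\neq h'$, since a $0$-cell meets at most one edge with a given label. The convex set $C\cap C'$ is then the universal cover of a component of $x_hx_{h'}K_{k-2}(\Theta_S\setminus v)$, and $G_0$ acts on it by deck transformations. The graph $\Theta_S\setminus v$ has $|S|-1$ essential vertices and no dense sets, and $k-2<2(|S|-1)$. Proposition \ref{prop:vanishing} now gives $\cd(G_0)\leq|S|-2$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $\Gamma$ be connected, and fix $r\geq m+2$. Then $\TC_r(B_k(\Gamma))=rm$ for $2m-\nu+1\leq k\leq 2m$. If $\Gamma$ has no trivalent vertices and no self-loops, the same holds for $k=2m-\nu$.
\end{proposition}
\begin{proof}
\emph{Step 1: the cycles.} Fix $\nu$ disjoint minimal dense sets. If there are no trivalent vertices and none of these sets is a singleton, select $2m-k$ of them. Otherwise, select $2m-k+1$ of them; one spare particle will then be left over. Let $B$ be the union of the selected sets that are not singletons. When there is a spare particle, $B\neq V$, because $B$ contains no trivalent vertex and none of the singletons.

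For $1\leq i\leq r$, we define a product map $Y_i\to K_k(\Gamma)$. Use $K_{2|S|-1}(\Theta_S)$ for each selected set $S\subseteq B$, a bigon at each selected singleton, and a hexagon at every other vertex. At vertices of this last kind having valence at least four, use one triple for $i=1$ and another for $i>1$.

If there is a spare particle, assign a different index $i$ to each selected singleton and to each remaining trivalent vertex. In $Y_i$, spend the spare particle on replacing the bigon at that vertex by a hexagon, or the hexagon by a decagon. For unassigned indices, let it rest on an edge at a vertex outside $B$.

We have $\pi_1(Y_i)=L\times\Z^{V\setminus B}$, where $L=\prod_S\pi_1K_{2|S|-1}(\Theta_S)$. The particles of the other factors stay off the edges of the $\Theta_S$. Hence $\prod_SK_{2|S|-1}(\Theta_S)$ maps isomorphically onto a subcomplex of $K_k(\Gamma)$ with full links, which lifts to a convex subcomplex of $\widetilde K$. It follows that $L$ injects into $G$, and that for $v\in S$ the tree of $\Theta_S$ at $v$ embeds in $T_v$. The other factors of $\pi_1(Y_i)$ fix this subtree pointwise. For $v\notin B$, the group $L$ fixes a point of $T_v$.

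By Corollary \ref{cor:nonvanishing}, there are classes $u_i\in H^m(G;\Q)$ that are nonzero on $Y_i$. Regard $u_i$ as a class of $A=\prod_i\pi_1(Y_i)$ by means of the $i$th projection. Then $u_1\cdots u_r\neq0$ in $H^{rm}(A;\Q)$.

\emph{Step 2: reduction to nontrivial stabilizers.} Suppose that $\TC_r(B_k(\Gamma))<rm$. Let $N$ be the join of $rm$ copies of $G^r/\Delta$, a simplicial complex of dimension $rm-1$. By Theorem \ref{thm:FO}(1), the Borel construction $N_{hA}\to BA$ has a section, so $u_1\cdots u_r$ is nonzero on $N_{hA}$. Let $N^s\subseteq N$ be the union of the simplices $\sigma$ whose stabilizer $A_\sigma$ is nontrivial. The action is free off $N^s$, so $H^{rm}(N_{hA},N^s_{hA};\Q)=0$. We will reach a contradiction by showing that $u_1\cdots u_r$ vanishes on $N^s_{hA}$.

The coordinates of an element of $A_\sigma$ are conjugate in $G$. Applying $q_v$ for each $v\notin B$, as in Proposition \ref{prop:toric}, we see that $A_\sigma\leq L^r$. Moreover, any vertex of $\sigma$ provides elements of $G$ conjugating the $r$ projections of $A_\sigma$ to one another. We may therefore speak of elements of $A_\sigma$ being hyperbolic on $T_v$, or having the same axis, without specifying a coordinate.

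Let $N_v$ be the union of the simplices $\sigma$ such that $A_\sigma$ contains an element hyperbolic on $T_v$. Let $N_v'\subseteq N_v$ be the union of those for which there are two such elements with different axes. Both are invariant subcomplexes, and $N^s=\bigcup_{v\in B}N_v$.

\emph{Step 3: each $u_j$ vanishes on $(N_v\setminus N'_v)_{hA}$.} On $N_v\setminus N_v'$, the common axis in the $j$th coordinate is a locally constant, equivariant function. Thus, on each component of the Borel construction, the map to $B\pi_1(Y_j)$ factors up to homotopy through the classifying space of the stabilizer of a line. This line is the axis of an element of $L$, so it lies in the tree of the graph $\Theta_S$ containing $v$. By Lemma \ref{lem:line}, its stabilizer has rational cohomological dimension less than $|S|+(m-|S|)=m$.

\emph{Step 4: $u_1u_2$ vanishes on $(\bigcup_vN'_v)_{hA}$.} For a simplex $\sigma$ of $N_v'$, let $T_\sigma\subseteq T_v$ be the union of the axes of the first projection of $A_\sigma$. This union is a subtree. A vertex $(g_1,\dots,g_r)\Delta$ of $\sigma$ determines the element $g=g_2g_1^{-1}$, and we set
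\[C_\sigma=\{(x,gx):x\in T_\sigma\}\subseteq T_v\times T_v.\]
If another vertex determines $g'$, then $g^{-1}g'$ centralizes the first projection of $A_\sigma$. It therefore acts by translation on every axis. As there are two distinct axes, these translations are all trivial. So $C_\sigma$ does not depend on the vertex chosen.

The sets $C_\sigma$ are contractible, depend equivariantly on $\sigma$, and grow on passing to faces. Subdivide $N$ barycentrically, and carry the simplex $\sigma_0<\dots<\sigma_l$ of $N'_v$ by $C_{\sigma_0}$. Induction over the free cells of $N\times EA$ then produces an equivariant map $f_v:N\times EA\to T_v\times T_v$ sending $N'_v\times EA$ into $\bigcup_\sigma C_\sigma$. For $v\notin B$, let $f_v$ be any equivariant map.

Together, the $f_v$ induce a map $N_{hA}\to(\mathcal T/G)^2$, along which $u_1u_2$ is pulled back. Since $G$ preserves orientations, $C_\sigma$ meets each open square of $T_v\times T_v$ only in its main diagonal. In each $2m$-cube of $\mathcal T^2$, mark the point with coordinates $(\frac13,\frac23)$ in every square factor. The image of $\bigcup_vN'_v\times EA$ misses all marked points, so it deforms equivariantly into the $(2m-1)$-skeleton. The claim follows.

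\emph{Step 5: conclusion.} If one class vanishes on a subcomplex and another vanishes on its complement, then their product vanishes. Begin with $\bigcup_vN'_v$, and adjoin the subcomplexes $N_v$ for $v\in B$ one at a time. Steps 3 and 4 show that $u_1u_2\cdots u_{|B|+2}$ vanishes on $N^s_{hA}$. Since $|B|+2\leq r$, this is the desired contradiction.
\end{proof}

\section{The main results}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The two claims are Propositions \ref{prop:toric} and \ref{prop:planner}. For a tree, (A1) is clear. Moreover, if $S\not\subseteq U$, then $e(S)$ and $|S\cap U|$ are each at most $|S|-1$, which gives (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Distribute the trivalent vertices among $r$ divisors of degree $\lceil t/r\rceil$. These agree at no trivalent vertex, so $\kappa_r(\Gamma,V_3)\leq\lceil t/r\rceil$, and Theorem \ref{thm:exact}(1) gives the inequality.

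For sharpness, take a tree with $m-t$ vertices of valence at least four and $t$ trivalent vertices, each of the latter adjacent to two leaves. If $r$ divisors of the same degree do not agree at a trivalent vertex, then one of them has a point at that vertex or on one of its two closed leaf edges. These $t$ subsets of the tree are disjoint. Hence $r\kappa_r(\Gamma,V_3)\geq t$, and Theorem \ref{thm:exact}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The assertion about cohomological dimension follows from Corollary \ref{cor:nonvanishing} and Proposition \ref{prop:vanishing}. The rest of (1) follows from $\TC_1=\cd$ and $\TC_r\leq r\,\cd$. For (2), use Proposition \ref{prop:large} when $k\leq 2m$. When $k>2m$, use Theorem \ref{thm:uniform}, noting that $\lceil t/r\rceil\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In a simple planar graph, $e(S)\leq3|S|-5$ whenever $|S|\geq2$. Thus $(\Gamma,\{v\})$ is admissible for every trivalent vertex $v$. Since $\kappa_r(\Gamma,\{v\})=1$, the first claim follows from Theorems \ref{thm:uniform} and \ref{thm:exact}(2). In a complete graph, a set is dense exactly when it has at least seven vertices. Thus $\nu=\lfloor n/7\rfloor$, and the second claim follows from Theorem \ref{thm:dense}.
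\end{proof}

\end{document}
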